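\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,esint,bm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Wo}{\mathring{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Interpolation with Vanishing Boundary Conditions on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
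We determine the complex interpolation spaces between $L_p(\Omega)$ and $\Wo^k_p(\Omega)$ for every open set $\Omega\subset\R^d$, every order $k$ and every $p\in(1,\infty)$. They are obtained from the Bessel potential spaces by a condition on polynomial capacities, and the same condition yields the real interpolation spaces from the Besov spaces. We also show that the conclusion of Seeley's theorem holds on an open set exactly when that of Grisvard's theorem does. The underlying results are proved for all closed ideals in weighted mixed-norm anisotropic vector-valued Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}

Spaces of initial values for parabolic problems, and domains of fractional powers of elliptic operators, are typically interpolation spaces between $L_p$ and a Sobolev space with boundary conditions. On smooth domains these spaces were determined by Grisvard \cite{Gr67,Gr69} for the real method, see also \cite{LM}, and by Seeley \cite{Se} for the complex method. Apart from finitely many critical values of the smoothness, one obtains a Besov space, respectively a Bessel potential space, subject to those boundary conditions that still make sense.

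Seeley's proof rests on the theorem of Shamir \cite{Sh} and Strichartz \cite{St} on multiplication by $\one_{\R^d_+}$ in Bessel potential spaces, and later work has largely followed this pattern. The multiplier theorem of Meyries and Veraar \cite{MV} led to weighted and vector-valued interpolation theorems \cite{Am,LMV,Ro}. Lindemulder \cite{Li} proved its anisotropic mixed-norm version, naming interpolation with boundary conditions as the intended application. For rough sets the most general results known to us are those of Bechtel and Egert \cite{BE}, who use a multiplier theorem of Sickel \cite{Si}. They identify the interpolation spaces between $L_p$ and first-order Sobolev spaces with a Dirichlet condition on a $(d-1)$-Ahlfors regular part of the boundary, under thickness assumptions on the open set.

On a general open set this approach is not available. If $F$ is a closed null set, then multiplication by $\one_{\R^d\setminus F}$ is the identity, although a Dirichlet condition on $F$ may well survive interpolation. Moreover, the classical answer becomes false, as shown by Chandler-Wilde, Hewett and Moiola \cite{CHM} and by Brasco and Salort \cite{BS}. A related counterexample on a $C^1$ domain was recently given in \cite{LYYYZ}. Triebel's refined localization spaces \cite{Tr} are defined on all domains, but they include $\Wo^k_p(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $W^k_p(\R^d)$, only when Hardy's inequality holds.

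In this paper we determine the interpolation spaces without any assumption on $\Omega$. Let $\cD_j$ be the set of dyadic cubes of side length $2^{-j}$, and let $P_Rf$ be the $L_2(R)$-projection of $f$ onto the polynomials of degree less than $k$. For such a polynomial $q$ consider the capacity
\begin{equation}\label{eq:cap}
\capa_R(q)=\inf\big\{\|\nabla^k\eta\|_{L_p}^p:\eta\in C_c^\infty(4R),\ \eta=q\text{ near }\overline{2R}\setminus\Omega\big\},
\end{equation}
of a type introduced by Maz'ya (see \cite{Ma,Wa}), and put
\begin{equation}\label{eq:capnorm}
[f]_{s,\Omega}=\Big(\sum_{j=0}^\infty\sum_{R\in\cD_j}2^{j(s-k)p}\capa_R(P_Rf)\Big)^{1/p}.
\end{equation}
We prove that, for every open $\Omega\subset\R^d$, $k\in\N$, $p\in(1,\infty)$ and $s\in(0,k)$,
\begin{align}
[L_p(\Omega),\Wo^k_p(\Omega)]_{s/k}&=\{f\in H^s_p(\R^d):[f]_{s,\Omega}<\infty\},\label{eq:introC}\\
(L_p(\Omega),\Wo^k_p(\Omega))_{s/k,p}&=\{f\in B^s_{p,p}(\R^d):[f]_{s,\Omega}<\infty\},\label{eq:introR}
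\end{align}
with constants independent of $\Omega$ (see Theorem~\ref{thm:cap}). No value of $s$ is excluded. For $s<1$ the condition reduces to $\rho^{-s}f\in L_p$, where $\rho$ is a capacitary distance to the complement (see Corollary~\ref{cor:hardy}).

As discussed in \cite{Li}, Grisvard's theorem is regarded as more elementary than Seeley's. We show that their conclusions are nevertheless equivalent, for each open set and each $s$: the space \eqref{eq:introC} is the closure of $C_c^\infty(\Omega)$ in $H^s_p(\R^d)$ if and only if the space \eqref{eq:introR} is its closure in $B^s_{p,p}(\R^d)$ (see Theorem~\ref{thm:comparison}).

Both results come from an interpolation theorem for arbitrary closed subspaces of a Sobolev space that are stable under multiplication by test functions (see Theorem~\ref{thm:main}). It holds in the weighted mixed-norm anisotropic vector-valued setting of \cite{Li}, so it applies for instance to parabolic Sobolev spaces on non-cylindrical open sets. Conditions of Neumann type are not stable under such multiplication and are not treated here. We also keep the same integrability at both endpoints.

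The difficulty lies in the complex method. The $K$-functional can be localized to cubes, so that \eqref{eq:introR}, and with it the case $p=2$ of \eqref{eq:introC}, could be proved one scale at a time. For the complex method we correct the mollifications of $f$ at all scales, so that they satisfy the boundary conditions and the corrections are \emph{pointwise} summable over the scales. Near a hyperplane, summability of this kind explains why traces of Triebel-Lizorkin spaces do not depend on the microscopic parameter \cite{FJ}. On a general set, however, the highest derivatives of the corrections at many scales may concentrate on the same small piece of the complement. We remove this concentration by a selection lemma for jets (see Lemma~\ref{lem:selection}). Two ideas in its proof have predecessors. Gradual damping over many scales occurs in the work of Hedberg and Wolff and of Netrusov on spectral synthesis, see \cite[Chapters~9 and~10]{AH}. The principle that the dominant monomials of a convex set of jets change only a bounded number of times under dilation comes from work on Whitney's extension problem \cite{CFIK,Fe}.

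\subsection*{Overview.}
Section~\ref{sec:prelim} contains the setting and some pointwise estimates. The general interpolation theorem is in Section~\ref{sec:main}, and it is made explicit for open sets in Section~\ref{sec:open}. In Section~\ref{sec:comparison} we compare the two interpolation methods. All of this depends on Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:correctors}.

\subsection*{Notation and convention.}
Scalars are complex, $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Throughout, $X$ is a Banach space, whose norm is written $|\cdot|$. Inequalities between functions hold almost everywhere. The constants in $\lesssim$ and $\eqsim$ may depend on the parameters $a,k,s,\bm p,\bm w$ introduced below, and on $X$ where the UMD property is used. They never depend on the boundary conditions or on the functions involved. For the basic facts of interpolation theory we refer to \cite{BL}.

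\section{Preliminaries}\label{sec:prelim}

\subsection{Decompositions and Anisotropy}

Fix a decomposition $\R^d=\R^{d_1}\times\dots\times\R^{d_\ell}$, a vector $a\in\N^d$ whose entries have a constant value $a_{(n)}$ on the $n$-th block, and a common multiple $k\in\N$ of these entries. The derivative $\partial^\alpha$ is counted as having order $a\cdot\alpha$. The isotropic case is $a=(1,\ldots,1)$. We write $B(x,r)$ for the open balls of the metric $\max_i|x_i-y_i|^{1/a_i}$.

For $j\in\N_0$ let $\cD_j$ be the set of boxes $\prod_i2^{-ja_i}[\nu_i,\nu_i+1)$ with $\nu\in\mathbb Z^d$, and let $\cD=\bigcup_j\cD_j$. \emph{When $R$ and $j$ occur in the same formula, it is understood that $R\in\cD_j$, unless stated otherwise.} We denote the centre of $R$ by $x_R$ and the concentric open box with $\lambda$ times the side lengths by $\lambda R$. Then
\[
4R\subset B(x_R,2^{1-j})\subset B_R:=B(x_R,6\cdot2^{-j}).
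\]
We write $R'\prec R$ if $R'\in\cD_{j-1}$ and $4R'\cap4R\neq\emptyset$. In this case $B_R\subset B_{R'}$.

For an $X$-valued function $u$ we use the pointwise quantities
\[
|u|_j=\max_{a\cdot\alpha\le k}2^{j(k-a\cdot\alpha)}|\partial^\alpha u|,\qquad
|u|_j^\circ=\max_{a\cdot\alpha<k}2^{j(k-a\cdot\alpha)}|\partial^\alpha u|.
\]
Thus $2^{jk}|u|\le|u|_j$ and $|u|_0\le|u|_j\le|u|_{j+1}\le 2^k|u|_j$. Smooth functions $h_R$ are called \emph{adapted} if $|\partial^\alpha h_R|\lesssim2^{ja\cdot\alpha}$ for $a\cdot\alpha\le k$. Then $|h_Ru|_j\lesssim|u|_j$. We fix adapted functions $0\le\chi_R\in C_c^\infty(4R)$ with $\sum_{R\in\cD_j}\chi_R=1$ and $\chi_R\gtrsim1$ on $3R$.

Let $\cP$ be the span of the monomials $x^\alpha$ with $a\cdot\alpha<k$. The orthogonal projection $P_R$ of $L_2(R)$ onto $\cP$ extends to $L_1(R;X)$, and by scaling
\begin{equation}\label{eq:PR}
|P_Rf|_j\lesssim2^{jk}\fint_R|f|\qquad\text{on }B_R.
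\end{equation}

\subsection{Weights}

Let $\bm p\in(1,\infty)^\ell$ and $\bm w\in\prod_{n=1}^\ell A_{p_n}(\R^{d_n})$. We abbreviate the associated mixed-norm space by
\[
E=L_{p_\ell}(\R^{d_\ell},w_\ell)[\ldots[L_{p_1}(\R^{d_1},w_1)]\ldots]
\]
and its Bochner version by $E(X)$. We write $\bm p=p$ if all exponents equal $p$. Let $M$ be the uncentred maximal operator over the balls $B(x,r)$. It is dominated by the composition of the Hardy--Littlewood operators in the single blocks. By the lattice maximal theorem \cite{GMT,RdF} it is therefore bounded on $E$ and on the dual function space $E'$. Consequently, for measurable $h_j\ge0$,
\begin{equation}\label{eq:avg}
\Big\|\sum_{R\in\cD}\one_{4R}\fint_{B_R}h_j\Big\|_E\lesssim\Big\|\sum_jh_j\Big\|_E,
\end{equation}
because the integral of the sum on the left against $0\le h\in E'$ is at most $\sum_R\int_{B_R}h_jMh\lesssim\sum_j\int h_jMh$.

We call a positive function $G\in E$ \emph{regular} if $MG\le2\|M\|G$, where $\|M\|$ is the norm of $M$ on $E$. By Rubio de Francia's construction, each nonzero $h\ge0$ in $E$ is dominated by the regular function $G=\sum_{n\ge0}(2\|M\|)^{-n}M^nh$, and $\|G\|_E\le2\|h\|_E$.

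Given a regular $G$, let $g_R$ be the largest integer power of $2$ that does not exceed the essential infimum of $G$ on $B_R$. Put
\[
G_j=\sum_{R\in\cD_j}g_R\one_R,\qquad \widetilde G_j=\sum_{i\ge j}2^{j-i}G_i.
\]
By regularity, the mean of $G$ over $B(x_R,\lambda2^{-j})$ is $\lesssim_\lambda g_R$. Hence
\[
G_j\eqsim g_R\le G\ \text{ on }B_R,\qquad g_{R'}\le g_R\lesssim g_{R'}\ \text{ if }R'\prec R,\qquad G_j\le G_{j+1}\le G.
\]
Since $\widetilde G_j-2G_j=\sum_{i>j}2^{j-i+1}(G_i-G_{i-1})$, we also have
\begin{equation}\label{eq:Gtilde}
2G_j\le\widetilde G_j\le2G,\qquad\sum_j(\widetilde G_j-2G_j)\le2G.
\end{equation}
Finally, there is a constant $c_0>0$ such that, for all $R\in\cD$ and $q\in\cP\otimes X$,
\begin{equation}\label{eq:Lambda}
\Lambda(R,q):=\Big\{x\in R:c_0G(x)\le g_R,\ |q(x)|\ge c_0\sup_{B_R}|q|\Big\}\quad\text{has measure at least }\tfrac12|R|.
\end{equation}
Indeed, for small $c_0$ each of the two conditions fails on at most a quarter of $R$. For the first this is Chebyshev's inequality. For the second, apply a functional to $q$, rescale, and use the compactness of the unit sphere of $\cP$.

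\subsection{Function Spaces}

Let $W(X)$ be the anisotropic Sobolev space of all $u$ with $\partial^\alpha u\in E(X)$ for $a\cdot\alpha\le k$, normed by $\||u|_0\|_E$, and let $W=W(\C)$. From now on
\[
s\in(0,k),\qquad\theta=s/k.
\]
If $\bm p=p$, we define the Besov space $B^s(X)=(E(X),W(X))_{\theta,p}$. In the isotropic unweighted case this is $B^s_{p,p}(\R^d;X)$.

Let $\langle\xi\rangle=(1+\sum_n|\xi_{(n)}|^{2k/a_{(n)}})^{1/(2k)}$, where $\xi_{(n)}$ is the $n$-th block of $\xi$. The Bessel potential space $H^t(X)$ is defined by the norm $\|\mathcal F^{-1}[\langle\xi\rangle^t\hat f]\|_{E(X)}$. In the terminology of \cite{Li} it has smoothness $t/k$ and anisotropy $a/k$.

Suppose that $X$ is a UMD space. We use the following form of the Mikhlin theorem \cite[Theorem~7.1]{Lo}: there is $N$ such that every smooth $m$ with $\langle\xi\rangle^{a\cdot\alpha}|\partial^\alpha m(\xi)|\le1$ for $|\alpha|\le N$ is a Fourier multiplier on $E(X)$ of norm $\lesssim1$. It applies to $\xi^\alpha\langle\xi\rangle^{-k}$ for $a\cdot\alpha\le k$, and to $\langle\xi\rangle^{it}$ with polynomial growth in $t\in\R$. As $\langle\xi\rangle^{2k}$ is a linear combination of the $\xi^{2\alpha}$ with $a\cdot\alpha\le k$, this gives the standard identities
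\[
H^k(X)=W(X),\qquad H^s(X)=[E(X),W(X)]_\theta.
\]

A \emph{closed ideal} is a closed subspace $V\subset W$ with $C_c^\infty(\R^d)\cdot V\subset V$. We write $V(X)$ for the closure of $V\otimes X$ in $W(X)$. For $V=W$ this is all of $W(X)$, by truncation and mollification. If $u\in V(X)$ and $x^*\in X^*$, then $\langle u,x^*\rangle\in V$. If $v\in V$ and $h\in C_c^\infty(\R^d;X)$, then $hv\in V(X)$.

We say that $G\in E$ is a \emph{$V$-majorant} of $f\in E(X)$ if there are \emph{approximants} $f_j\in V(X)$ with
\[
|f-f_j|\le2^{-js}G,\qquad|f_j|_0\le2^{j(k-s)}G,\qquad j\in\N_0.
\]
Note that then $|f|\le2G$. The space $Z^s_V(X)$ consists of all $f$ that have a $V$-majorant, and its norm is the infimum of the $E$-norms of these majorants. At the cost of a factor $2$, majorants may be taken regular.

\begin{lemma}\label{lem:intoZ}
For every closed ideal $V$ we have $[E(X),V(X)]_\theta\hookrightarrow Z^s_V(X)$. If $\bm p=p$, then also $(E(X),V(X))_{\theta,p}\hookrightarrow Z^s_V(X)$.
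\end{lemma}
\begin{proof}
Let $f=F(\theta)$ with $F$ admissible for the complex method, and put $F_j(z)=2^{j(kz-s)}e^{(z-\theta)^2}F(z)/(z-\theta)$. By Cauchy's formula,
\[
f_j:=\frac1{2\pi}\int_\R F_j(1+it)\ud t\in V(X)\quad\text{satisfies}\quad f-f_j=-\frac1{2\pi}\int_\R F_j(it)\ud t.
\]
So a multiple of $\int_\R e^{-t^2}(|F(it)|+|F(1+it)|_0)\ud t$ is a $V$-majorant. For the real method, let $f_j$ be almost optimal for $K(2^{-jk},f)$ and use the majorant $(\sum_j2^{jsp}|f-f_j|^p+2^{j(s-k)p}|f_j|_0^p)^{1/p}$.
\end{proof}

In the opposite direction, let $\sum_jy_j$ be a finite sum with $y_j\in V(X)$. The analytic function $\sum_j2^{j(s-kz)}y_j$ and the $J$-method give, respectively,
\begin{align}
\Big\|\sum_jy_j\Big\|_{[E(X),V(X)]_\theta}&\le\sup_{|\epsilon_j|\le1}\max\Big\{\Big\|\sum_j\epsilon_j2^{js}y_j\Big\|_{E(X)},\Big\|\sum_j\epsilon_j2^{j(s-k)}y_j\Big\|_{W(X)}\Big\},\label{eq:JC}\\
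\Big\|\sum_jy_j\Big\|_{(E(X),V(X))_{\theta,p}}&\lesssim\Big(\sum_j\big\|2^{j(s-k)}|y_j|_j\big\|_E^p\Big)^{1/p}\qquad(\bm p=p).\label{eq:JR}
\end{align}
Both right-hand sides are at most $\|\sum_j2^{j(s-k)}|y_j|_j\|_E$.

\subsection{Mollifiers}

Fix $\varphi\in C_c^\infty((-1,1)^d)$ with integral $1$ and vanishing moments of all orders $0<|\alpha|\le dk$. Let $\varphi_j(x)=2^{j(a_1+\dots+a_d)}\varphi(2^{ja_1}x_1,\ldots,2^{ja_d}x_d)$ and $S_jf=\varphi_j*f$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$.

By the moment conditions, $\varphi_1-\varphi_0$ is a sum of derivatives $\partial^\alpha$ with $|\alpha|=dk$ of functions in $C_c^\infty((-1,1)^d)$. Each such $\alpha$ has an entry $\alpha_i\ge k$. Hence $\varphi_1-\varphi_0=\sum_i\partial_i^{k/a_i}\psi^i$ with $\psi^i\in C_c^\infty((-1,1)^d)$, and for all $\alpha$
\begin{equation}\label{eq:Delta}
|\partial^\alpha\Delta_ju(x)|\lesssim_\alpha2^{ja\cdot\alpha}\min\Big\{\fint_{B(x,2^{1-j})}|u|,\ 2^{-jk}\fint_{B(x,2^{1-j})}|u|_0\Big\}.
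\end{equation}
For the same reason the symbol $m_j$ of $\Delta_j$ satisfies $\langle\xi\rangle^{a\cdot\alpha}|\partial^\alpha m_j(\xi)|\lesssim_\alpha\min\{(2^{-j}\langle\xi\rangle)^k,(2^{-j}\langle\xi\rangle)^{-k}\}$. If $X$ is a UMD space, the Mikhlin theorem therefore gives, for finite sums with $|\epsilon_j|\le1$,
\begin{equation}\label{eq:LP}
\Big\|\sum_j\epsilon_j2^{j(s-t)}\Delta_jf\Big\|_{H^t(X)}\lesssim\|f\|_{H^s(X)},\qquad t\in\{0,k\}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $G$ be regular and $R\in\cD_j$. The following estimates hold on $B_R$.
\begin{enumerate}[(i)]
\item If $u\in W(X)$ and $|u|_0\le G$, then
\[
|S_ju-P_Ru|_j\lesssim g_R,\qquad|u-P_Ru|_j^\circ\lesssim\widetilde G_j,\qquad|u-P_Ru|_j\lesssim G,
\]
and $|P_Ru-P_{R'}u|_j\lesssim g_R$ whenever $R'\prec R$.
\item If $G$ is a $W$-majorant of $f$ with approximants $f_j$, then
\[
|S_jf-P_Rf_j|_j+|P_Rf-P_Rf_j|_j+|\Delta_jf|_j\lesssim2^{j(k-s)}g_R,
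\]
\[
|S_jf-f_j|_j+|P_Rf-f_j|_j\lesssim2^{j(k-s)}G,\qquad|f-P_Rf|\lesssim2^{-js}G.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:Delta} we have $|\partial^\alpha\Delta_iu|\lesssim_\alpha2^{i(a\cdot\alpha-k)}G_i$. Summing over $i>j$ gives $|u-S_ju|_j^\circ\lesssim\widetilde G_j$. Moreover, $|\partial^\alpha S_ju|\lesssim_\alpha2^{j(a\cdot\alpha-k)}G_j$ whenever $a\cdot\alpha\ge k$. For $a\cdot\alpha>k$ this follows by summing over $i\le j$, and for $a\cdot\alpha=k$ from $\partial^\alpha S_ju=S_j\partial^\alpha u$.

Let $q\in\cP\otimes X$ have the same derivatives of order less than $k$ at $x_R$ as $S_ju$. The mean value theorem and downward induction on $a\cdot\alpha$ give $|S_ju-q|_j\lesssim g_R$ on $B_R$. Thus $|u-q|_j^\circ\lesssim\widetilde G_j\le2G$, and \eqref{eq:PR} applied to $u-q$ gives $|P_Ru-q|_j\lesssim g_R$. This proves the first three estimates. For the last one, apply \eqref{eq:PR} to $u-P_{R'}u$.

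(ii) Write $f=(f-f_j)+f_j$. The operators $S_j$, $P_R$ and $\Delta_j$ map the first summand to functions with $|\cdot|_j\lesssim2^{j(k-s)}g_R$ on $B_R$. Apply (i) and \eqref{eq:Delta} to the second summand.
\end{proof}

\section{Interpolation with Boundary Conditions}\label{sec:main}

The following theorem says that a closed ideal leaves the same condition behind in the complex and in the real interpolation space. Its core is part (i), which upgrades a bound that is uniform in the scale to one that is summable over the scales.

\begin{theorem}\label{thm:main}
Let $V\subset W$ be a closed ideal, $X$ a Banach space, $s\in(0,k)$ and $\theta=s/k$.
\begin{enumerate}[(i)]
\item For all $f\in E(X)$,
\begin{equation}\label{eq:main}
\|f\|_{Z^s_V(X)}\eqsim\|f\|_{Z^s_W(X)}+\inf_{(v_j)\subset V(X)}\Big\|\sum_{j=0}^\infty2^{j(s-k)}|S_jf-v_j|_j\Big\|_E.
\end{equation}
\item If $X$ is a UMD space, then $[E(X),V(X)]_\theta=H^s(X)\cap Z^s_V(X)$.
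\item If $\bm p=p$, then $(E(X),V(X))_{\theta,p}=B^s(X)\cap Z^s_V(X)$.
\end{enumerate}
The constants in the norm equivalences do not depend on $V$.
\end{theorem}

\begin{remark}
The closure of $C_c^\infty(\Omega)$ is a closed ideal for every open set $\Omega$. So is the space of functions that vanish almost everywhere outside a measurable set. In the isotropic case another example is $W^k_p(\R^d)\cap\Wo^m_p(\R^d\setminus F)$, with $F$ closed and $m\le k$. By intersecting such ideals one can prescribe different orders of vanishing on different sets.
\end{remark}

\begin{remark}
The proof of ``$\lesssim$'' in \eqref{eq:main} uses only the supremum over $j$. So the sum may be replaced by any $\ell_q$-norm with $q\in[1,\infty]$. If $\bm p=p$, the choice $q=p$ separates the scales, and the condition imposed in (ii) and (iii) reads $\sum_j2^{j(s-k)p}\inf_{v\in V(X)}\||S_jf-v|_j\|_E^p<\infty$.
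\end{remark}

We need one more notion. Let $G$ be regular. A family of functions $F_R\in C^\infty(4R;X)$, indexed by a subset of $\cD$, is called \emph{correctable} if there are \emph{correctors} $v_R\in V(X)$ with $\supp v_R\subset\supp\chi_R$ and
\[
\Big\|\sum_R|\chi_RF_R-v_R|_j\Big\|_E\lesssim\|G\|_E.
\]
The sum of two correctable families is correctable. The next proposition is proved in Section~\ref{sec:correctors}.

\begin{proposition}\label{prop:key}
Let $V$ be a closed ideal and let $G$ be regular. Then $\cD$ can be divided into \emph{inner} and \emph{outer} boxes in such a way that the following holds.
\begin{enumerate}[(a)]
\item If $R$ is outer, $u\in V(X)$ and $|u|_0\le G$, then $|u|\lesssim2^{-jk}G$ on $B_R$.
\item Every family $(F_R)_{R\ \mathrm{inner}}$ with $|F_R|_j\le g_R$ on $4R$ is correctable.
\item If $G$ is a $V$-majorant of $f$, then $(2^{j(s-k)}P_Rf)_{R\ \mathrm{inner}}$ is correctable.
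\end{enumerate}
\end{proposition}

Let $O_j$ be the union of the balls $B_R$ over all outer $R\in\cD_j$. If $G$ is a $V$-majorant of $f$, then (a), applied to the approximants, gives
\begin{equation}\label{eq:outer}
2^{js}|f|\lesssim G\qquad\text{on }O_j.
\end{equation}

\begin{lemma}\label{lem:correct}
If $G$ is a regular $V$-majorant of $f$, then $(2^{j(s-k)}P_Rf)_{R\in\cD}$ and $(2^{j(s-k)}S_jf)_{R\in\cD}$ are correctable.
\end{lemma}
\begin{proof}
On the inner boxes this follows from (b), (c) and Lemma~\ref{lem:pointwise}(ii). On the outer boxes we take $v_R=0$. For both families we then have $|\chi_RF_R|_j\lesssim\one_{4R}\fint_{B_R}h_j$ with $h_j=2^{js}|f|\one_{O_j}$. By \eqref{eq:outer} and a geometric series, $\sum_jh_j\lesssim G$. Now use \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $G$ be a regular $V$-majorant of $f$, and let $v_R$ be correctors for the second family in Lemma~\ref{lem:correct}. The series $v_j=2^{j(k-s)}\sum_{R\in\cD_j}v_R$ converge in $W(X)$ by dominated convergence, and they give ``$\gtrsim$''.

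Conversely, let $G$ be a regular $W$-majorant with approximants $f_j$, let $v_j\in V(X)$, and put $h=\sup_j2^{j(s-k)}|S_jf-v_j|_j$. By Lemma~\ref{lem:pointwise}(ii) we have $|v_j-f_j|_j\lesssim2^{j(k-s)}(G+h)$. So a multiple of $G+h$ is a $V$-majorant, provided that $h\in E$.

(ii) The inclusion ``$\subset$'' follows from Lemma~\ref{lem:intoZ} and $V(X)\subset W(X)$. Let $f\in H^s(X)\cap Z^s_V(X)$. By (i) there are $v_j\in V(X)$ such that $r_j=S_jf-v_j$ satisfies
\[
\Big\|\sum_j2^{j(s-k)}|r_j|_j\Big\|_E\lesssim\|f\|_{Z^s_V(X)}.
\]
Put $v_{-1}=r_{-1}=0$ and $y_j=v_j-v_{j-1}=\Delta_jf-r_j+r_{j-1}$. By \eqref{eq:JC} and \eqref{eq:LP}, the interpolation norm of $v_J-v_{J'}=\sum_{J'<j\le J}y_j$ is $\lesssim\|f\|_{H^s(X)}+\|f\|_{Z^s_V(X)}$ for all $J>J'\ge-1$.

This norm tends to $0$ as $J'\to\infty$. For the contribution of the $r_j$ this is dominated convergence. For the contribution of the $\Delta_jf$ it follows from \eqref{eq:Delta} if $f\in W(X)$, and in general from \eqref{eq:LP} and the density of $W(X)$ in $H^s(X)$. So $(v_J)$ converges in $[E(X),V(X)]_\theta$, and its limit is $f$.

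(iii) Argue in the same way with \eqref{eq:JR}. The estimate \eqref{eq:LP} is replaced by $2^{-jk}\||\Delta_jf|_j\|_E\lesssim K(2^{-jk},f;E(X),W(X))$, which follows from \eqref{eq:Delta}.
\end{proof}

\section{Dirichlet Conditions on Arbitrary Open Sets}\label{sec:open}

In this section we take $a=(1,\ldots,1)$, $E=L_p(\R^d)$, $X=\C$ and $V=\Wo^k_p(\Omega)$. Functions on $\Omega$ are extended by zero. We use the notation \eqref{eq:cap} and \eqref{eq:capnorm}.

\begin{theorem}\label{thm:cap}
Let $\Omega\subset\R^d$ be open, $k\in\N$, $p\in(1,\infty)$ and $s\in(0,k)$. Then \eqref{eq:introC} and \eqref{eq:introR} hold, and
\[
\|f\|_{[L_p(\Omega),\Wo^k_p(\Omega)]_{s/k}}\eqsim\|f\|_{H^s_p(\R^d)}+[f]_{s,\Omega},\qquad
\|f\|_{(L_p(\Omega),\Wo^k_p(\Omega))_{s/k,p}}\eqsim\|f\|_{B^s_{p,p}(\R^d)}+[f]_{s,\Omega},
\]
with constants that depend only on $d$, $k$, $p$ and $s$.
\end{theorem}

For $s<1$ only the capacity of the constant polynomial matters. Given $\eps>0$, call $R\in\cD_j$ \emph{thick} if
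\[
b_R:=2^{-jkp}\capa_R(1)\ge\eps|R|,
\]
and \emph{thin} otherwise. Let $\rho(x)$ be the infimum of the side lengths of the thick cubes that contain $x$, with $\rho(x)=1$ if there is none. Capacitary radii of this kind are classical in spectral theory, see \cite{Ma,MS}. We use the convention $\infty\cdot0=0$.

\begin{corollary}\label{cor:hardy}
Let $s\in(0,1)$. There is $\eps_0=\eps_0(d,k,p,s)>0$ such that, for $\eps\in(0,\eps_0]$ and every open set $\Omega$,
\begin{align*}
[L_p(\Omega),\Wo^k_p(\Omega)]_{s/k}&=\{f\in H^s_p(\R^d):\rho^{-s}f\in L_p(\R^d)\},\\
(L_p(\Omega),\Wo^k_p(\Omega))_{s/k,p}&=\{f\in B^s_{p,p}(\R^d):\rho^{-s}f\in L_p(\R^d)\}.
\end{align*}
The constants in the norm equivalences depend only on $d$, $k$, $p$, $s$ and $\eps$.
\end{corollary}

\begin{remark}
Let $A$ be the operator of a bounded coercive form on $\Wo^k_2(\Omega)$, for example an elliptic operator of order $2k$ with bounded measurable coefficients. By Kato's theorem \cite{Ka}, the domain of $A^{s/(2k)}$ is $[L_2(\Omega),\Wo^k_2(\Omega)]_{s/k}$ for $s\in(0,k)$. So Theorem~\ref{thm:cap} describes these domains on every open set. For the Dirichlet Laplacian we obtain $D((-\Delta_\Omega)^{s/2})=\{f\in H^s_2(\R^d):\rho^{-s}f\in L_2\}$ for $s\in(0,1)$.
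\end{remark}

In both proofs $\zeta_R\in C_c^\infty(3R)$ denotes an adapted function that equals $1$ near $\overline{2R}$. We also use Friedrichs' inequality in the form $\||\eta|_j\|_{L_p}\lesssim\|\nabla^k\eta\|_{L_p}$ for $\eta\in C_c^\infty(4R)$.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Multiplication by $\one_\Omega$ maps the couple $(L_p(\R^d),V)$ onto $(L_p(\Omega),V)$ and is the identity on the closure of $V$ in $L_p$. So the two couples have the same interpolation spaces. By Theorem~\ref{thm:main} and Lemma~\ref{lem:intoZ} it suffices to prove
\[
\|f\|_{Z^s_V}\eqsim\|f\|_{Z^s_W}+[f]_{s,\Omega}.
\]

For $v\in C_c^\infty(\Omega)$ the function $(\zeta_R/\chi_R)(\chi_Rq-v)$ is admissible in \eqref{eq:cap}. By density, $\capa_R(q)\lesssim\||\chi_Rq-v|_j\|_{L_p}^p$ for all $v\in V$. Hence Lemma~\ref{lem:correct} and $\ell_1\subset\ell_p$ give $[f]_{s,\Omega}\lesssim\|f\|_{Z^s_V}$.

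Conversely, let $f\ne0$ have a regular $W$-majorant $G$ with approximants $f_j$, and let $[f]_{s,\Omega}<\infty$. Choose admissible functions $\eta_R$ for $\capa_R(P_Rf)$ so close to optimal that $h=(\sum_R2^{j(s-k)p}|\eta_R|_j^p)^{1/p}$ satisfies $\|h\|_{L_p}\lesssim[f]_{s,\Omega}+\|f\|_{L_p}$. Let $\chi_R'\in C_c^\infty(2R)$ be adapted with $\sum_{R\in\cD_j}\chi_R'=1$, and put
\[
v_j=\sum_{R\in\cD_j}\chi_R'(P_Rf-\eta_R).
\]
Each summand belongs to $C_c^\infty(\Omega)$ and the series converges in $W$, so $v_j\in V$. Lemma~\ref{lem:pointwise}(ii) gives $|v_j-f_j|_j\lesssim2^{j(k-s)}(G+h)$. Thus a multiple of $G+h$ is a $V$-majorant of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
Let $G$ be a regular $W$-majorant of $f$. It suffices to show that
\begin{equation}\label{eq:hardy}
\|G\|_{L_p}+[f]_{s,\Omega}\eqsim_\eps\|G\|_{L_p}+\|\rho^{-s}f\|_{L_p}.
\end{equation}
The function $\capa_R^{1/p}$ is a seminorm on $\cP$. Testing with $\zeta_R$, and with $q\eta$ where $\eta$ is admissible for the constant $1$, we get
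\begin{equation}\label{eq:capbasic}
b_R\lesssim|R|,\qquad2^{-jkp}\capa_R(q)\lesssim b_R\sup_{4R}|q|^p.
\end{equation}
Since $s<1$, summing the estimates for $\Delta_if$ in Lemma~\ref{lem:pointwise}(ii) gives $|\nabla S_jf|\lesssim2^{j(1-s)}G_j$ and $|f-S_jf|\lesssim2^{-js}G$. With $f_R=\fint_Rf$ it follows that
\begin{equation}\label{eq:osc}
|f-f_R|\lesssim2^{-js}G\ \text{ on }R,\qquad|P_Rf-f_R|\lesssim2^{-js}g_R\ \text{ on }4R.
\end{equation}
If $R$ is thick, then $\eps|R||f_R|^p\le2^{-jkp}\capa_R(f_R)$. By \eqref{eq:capbasic} and \eqref{eq:osc} we obtain
\[
2^{jsp}|f|^p\lesssim_\eps G^p+|R|^{-1}2^{j(s-k)p}\capa_R(P_Rf)\qquad\text{on }R.
\]
Taking the supremum over the thick cubes that contain a given point and integrating proves ``$\gtrsim$'' in \eqref{eq:hardy}.

For the converse, let $\cD_m(R)$ be the set of cubes of $\cD_{j+m}$ contained in $R$. We claim that there is $C\ge1$, independent of $m$, such that for $\eps\le\eps_0(m)$
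\begin{equation}\label{eq:quasi}
\sum_{Q\in\cD_m(R)}b_Q\le C2^{-mkp}b_R\qquad\text{if $R$ is thin}.
\end{equation}
Let $\eta$ be admissible for $\capa_R(1)$ with $2^{-jkp}\|\nabla^k\eta\|_{L_p}^p<\eps|R|$. Then $\|\eta\|_{L_p}^p\lesssim\eps|R|$. So $|P_Q\eta|\le\frac12$ on $4Q$ for all $Q\in\cD_m(R)$, provided that $\eps2^{md}$ is small. The function $\zeta_Q(\eta-P_Q\eta)/(1-P_Q\eta)$ is then admissible for $\capa_Q(1)$, and Poincar\'e's inequality gives $\capa_Q(1)\lesssim\int_{4Q}|\nabla^k\eta|^p$. Summing over $Q$ and minimizing over $\eta$ proves \eqref{eq:quasi}. We fix $m$ with $2^pC2^{-m(k-s)p}\le\frac12$, so that also $C2^{-mkp}\le\frac14$.

Let $\Sigma_n(R)$ be the sum of $b_Q$ over the thin cubes in $\cD_0(R),\cD_m(R),\ldots,\cD_{nm}(R)$. Induction on $n$ gives $\Sigma_n(R)\le\frac43\min\{b_R,\eps|R|\}$: for thick $R$ sum the bounds $\frac43\eps|Q|$ over $Q\in\cD_m(R)$, and for thin $R$ sum the bounds $\frac43b_Q$ and use \eqref{eq:quasi}. Hence $\sum_{Q\subset R,\ Q\text{ thin}}b_Q\le\frac43m\eps|R|$ for all $R$. By the dyadic Carleson embedding theorem,
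\begin{equation}\label{eq:carleson}
\sum_{R\text{ thin}}b_R\Big(\fint_RG\Big)^p\lesssim\|G\|_{L_p}^p.
\end{equation}

Put $c_R=2^{jsp}b_R(\fint_R|f|)^p$. Then $[f]_{s,\Omega}^p\lesssim\sum_Rc_R$ by \eqref{eq:PR} and \eqref{eq:capbasic}. For $Q\in\cD_m(R)$, \eqref{eq:osc} gives $\fint_Q|f|\le\fint_R|f|+C_m2^{-js}\fint_RG$. Therefore
\[
\sum_{Q\in\cD_m(R)}c_Q\le
\begin{cases}
\frac12c_R+C_m'b_R(\fint_RG)^p&\text{if $R$ is thin},\\
C_m'2^{jsp}\int_R|f|^p&\text{if $R$ is thick}.
\end{cases}
\]
The first $m$ generations contribute $\lesssim\|f\|_{L_p}^p$ to $\sum_Rc_R$. Now sum the last display over finitely many generations, absorb the terms $\frac12c_R$, and use \eqref{eq:carleson} together with $\sum_{R\text{ thick}}2^{jsp}\one_R\lesssim\rho^{-sp}$. This proves ``$\lesssim$'' in \eqref{eq:hardy}.
\end{proof}

\section{Comparison of the Real and the Complex Method}\label{sec:comparison}

In the classical situation, and away from the critical values, the interpolation spaces are closed subspaces of the spaces without boundary conditions. The next theorem shows that this property does not depend on the method.

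\begin{theorem}\label{thm:comparison}
Let $V\subset W$ be a closed ideal, $X$ a Banach space, $s\in(0,k)$ and $\theta=s/k$. Consider the following statements.
\begin{enumerate}[(i)]
\item $[E(X),V(X)]_\theta$ is the closure of $V(X)$ in $H^s(X)$.
\item $(E(X),V(X))_{\theta,p}$ is the closure of $V(X)$ in $B^s(X)$.
\item The norms of $Z^s_V(X)$ and $Z^s_W(X)$ are equivalent on $Z^s_V(X)$.
\end{enumerate}
If $X$ is a UMD space, then \textup{(i)} is equivalent to \textup{(iii)}. If $\bm p=p$, then \textup{(ii)} is equivalent to \textup{(iii)}. So under both assumptions \textup{(i)} and \textup{(ii)} are equivalent.
\end{theorem}

\begin{remark}
Take $V=\Wo^1_p(\R^d\setminus\{x_1=0\})$ and $0<s<1/p$. Then $V$ is dense in $B^s_{p,p}(\R^d)$ and in $H^s_p(\R^d)$, and (ii) holds by Grisvard's theorem. Hence $[L_p,V]_s=H^s_p(\R^d)$. Since $\one_{\R^d_+}$ acts boundedly on $L_p$ and on $V$, it is a pointwise multiplier on $H^s_p(\R^d)$. The theorem of Shamir and Strichartz thus becomes a consequence of the interpolation theory.
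\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $Y=H^s(X)$ in the case of (i), and $Y=B^s(X)$ in the case of (ii). By Theorem~\ref{thm:main} the interpolation space is $Y\cap Z^s_V(X)$, and $V(X)$ is dense in it. By the open mapping theorem, the statement in question therefore means that, for some $C_V<\infty$,
\begin{equation}\label{eq:closed}
\|f\|_{Z^s_V(X)}\le C_V\|f\|_Y,\qquad f\in Y\cap Z^s_V(X).
\end{equation}
This follows from (iii), because $Y\hookrightarrow Z^s_W(X)$ by Lemma~\ref{lem:intoZ}.

Assume \eqref{eq:closed}, and let $0\ne f\in Z^s_V(X)$ and $\delta\in(0,1)$. Choose a regular $G$ that is a $W$-majorant of $f$ and a $V$-majorant of $\delta f$, with
\[
\|G\|_E\lesssim\|f\|_{Z^s_W(X)}+\delta\|f\|_{Z^s_V(X)}.
\]
We apply Proposition~\ref{prop:key} with this $G$ to $F_R=2^{j(s-k)}\Delta_jf$. By Lemma~\ref{lem:pointwise}(ii) and \eqref{eq:Delta},
\[
|F_R|_j\lesssim\min\Big\{g_R,\ 2^{js}\fint_{B_R}|f|\Big\}\qquad\text{on }4R.
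\]
In particular $(F_R)_{R\text{ inner}}$ has correctors $v_R$.

Put $h_j=\one_{O_j}\min\{G,2^{js}|f|\}$. By \eqref{eq:outer} we have $2^{js}|f|\lesssim G/\delta$ on $O_j$, and so $\sum_jh_j\lesssim\log(2/\delta)G$. We claim that $|F_R|_j\lesssim\fint_{B_R}h_j$ on $4R$ if $R$ is outer. Recall that $2^{js}|f-P_Rf|\le CG$ on $B_R$, and let $t=2^{js}\sup_{B_R}|P_Rf|$. If $c_0t\le(1+C/c_0)g_R$, then $2^{js}|f|\lesssim h_j$ on $B_R$. Otherwise $h_j\ge g_R$ on the set $\Lambda(R,P_Rf)$ from \eqref{eq:Lambda}. The claim follows in both cases.

Let $y_j=2^{j(k-s)}\sum_{R\in\cD_j\text{ inner}}v_R\in V(X)$ and $r_j=\Delta_jf-y_j$. By \eqref{eq:avg}, the function $h=\sum_j2^{j(s-k)}|r_j|_j$ satisfies $\|h\|_E\lesssim\log(2/\delta)\|G\|_E$. Write $f=f'+f''$ with $f'=\sum_jy_j$ and $f''=\sum_jr_j$. Since $2^{j(s-k)}|y_j|_j\lesssim G+h$, the partial sums of the first series are approximants which show that $\|f'\|_{Z^s_V(X)}\lesssim\|G+h\|_E$. By \eqref{eq:JC} or \eqref{eq:JR} for the ideal $W$, we have $f''\in Y$ and $\|f''\|_Y\lesssim\|h\|_E$. As $f''=f-f'\in Z^s_V(X)$, we may apply \eqref{eq:closed} to $f''$. Altogether
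\[
\|f\|_{Z^s_V(X)}\lesssim(1+C_V)\log(2/\delta)\big(\|f\|_{Z^s_W(X)}+\delta\|f\|_{Z^s_V(X)}\big).
\]
For small $\delta$ the last term can be absorbed, which gives (iii).
\end{proof}

\section{Construction of the Correctors}\label{sec:correctors}

In this section we prove Proposition~\ref{prop:key}, using only Section~\ref{sec:prelim}. We first solve a selection problem along a single chain of boxes, and then glue the solutions together.

Let $I$ be a finite set, let $n_\alpha\in\N$ for $\alpha\in I$, and give $\C^I$ the maximum norm. We call a matrix $T$ \emph{triangular} if $T^{\alpha\alpha}=2^{n_\alpha}$ for all $\alpha$, and $T^{\alpha\beta}=0$ whenever $\beta\ne\alpha$ and $n_\beta\ge n_\alpha$. Let $U$ be a normed space and $C_0\ge1$. A \emph{system} is a finite sequence $(\phi_j,T_j,\Theta_j,g_j)_{j_0\le j\le J}$ of bounded operators $\phi_j\colon U\to\C^I$, triangular matrices $T_j$, matrices $\Theta_j$ and numbers $g_j>0$ such that, for $j>j_0$,
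\[
g_{j-1}\le g_j,\qquad\|\phi_j-(T_j+\Theta_j)\phi_{j-1}\|\le C_0g_j,\qquad\|T_j\|\le C_0,\qquad\sum_{i>j_0}\|\Theta_i\|\le C_0.
\]
In the application $\phi_ju$ is the normalized jet of $u$ on a box of generation $j$, and $\Theta_j=0$. The perturbations $\Theta_j$ are needed for the induction.

\begin{lemma}\label{lem:selection}
Let $\gamma\in(0,1)$. To every system one can assign linear maps $\Gamma_{l,j}\colon\C^I\to U$, $j_0\le l\le j\le J$, such that $\Gamma_{l,j}$ depends only on the terms of the system with index at most $j$, and such that the following holds.
\begin{enumerate}[(a)]
\item $\|\Gamma_{l,l}\phi_l\|\lesssim1$ and $\|\phi_l\Gamma_{l,l}\phi_l-\phi_l\|\lesssim g_l$.
\item If $l<j$ and $g_j=g_{j-1}$, then $\Gamma_{l,j}=\Gamma_{l,j-1}$.
\item Let $u_l$ be operators from a normed space into $U$ with $\|u_l\|\le1$ for all $l$ and $\|\phi_l(u_l-\gamma u_{l-1})\|\le g_l$ for $l>j_0$. Then $u_{l,j}=\Gamma_{l,j}\phi_lu_l$ satisfies, for each $j$,
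\[
\sum_{l\le j}\|u_{l,j}\|\lesssim1,\qquad\sum_{l<j}\|\phi_j(u_{l,j}-u_{l,j-1})\|\lesssim g_j.
\]
\end{enumerate}
The constants depend only on $(n_\alpha)_{\alpha\in I}$, $C_0$ and $\gamma$.
\end{lemma}

\begin{proof}
We use induction on $N=\#I$. For $N=0$ take $\Gamma_{l,j}=0$. Let $N\ge1$ and put $\eps=1/100$. Replace $\phi_j$ by $\operatorname{diag}(t^{n_\alpha})\phi_j$ with a small fixed $t>0$, conjugate the matrices accordingly, and multiply all $g_j$ by a large constant. This affects only the constants. We may thus assume that the off-diagonal part of $T_j$ has norm at most $\eps$ and that $\|\phi_j-(T_j+\Theta_j)\phi_{j-1}\|\le g_j$.

Write $\phi_j^\alpha$ for the components of $\phi_j$, and put
\[
\sigma_j=\|\phi_j\|=\max_\alpha\|\phi_j^\alpha\|,\qquad\tau_j=\min\Big\{1,\frac{g_j-g_{j-1}}{\sigma_{j-1}+g_{j-1}}\Big\}.
\]
Since $\sigma_j\lesssim\sigma_{j-1}+g_j$, we have
\begin{equation}\label{eq:tau}
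\tau_j\sigma_j\lesssim g_j.
\end{equation}

\emph{Step 1: Phases.} We cut the indices into consecutive intervals, called phases, the first of which starts at $j_0$. Suppose that a phase starts at $b$. If $g_b>\eps\sigma_b$, the phase is \emph{trivial} and consists of $b$ alone. Otherwise it is \emph{active}. We then choose a \emph{pivot} $\alpha\in I$ with $\|\phi_b^\alpha\|=\sigma_b$, and $e\in U$ with $\|e\|\le1$ and $|\phi_b^\alpha e|\ge\sigma_b/2$. These choices are made once and for all as functions of $\phi_b$. Put $\kappa_j=2^{n_\alpha(j-b)}\sigma_b$. The phase continues as long as
\begin{equation}\label{eq:stop}
\sum_{b<i\le j}(\tau_i+\|\Theta_i\|)\le\eps\qquad\text{and}\qquad\sigma_j\le2\kappa_j.
\end{equation}
The first index $b'$ at which \eqref{eq:stop} fails, if there is one, is called the \emph{exit} of the phase. The next phase starts at $b'$.

Consider an active phase. Let $j$ run through the phase, together with its exit if the first condition in \eqref{eq:stop} still holds there. For such $j>b$ we have $\sigma_{j-1}\le2\kappa_{j-1}\le\kappa_j$ and $g_j=(1+\tau_j)g_{j-1}+\tau_j\sigma_{j-1}$. Hence $g_j/\kappa_j\le\frac34g_{j-1}/\kappa_{j-1}+\tau_j$. As $g_b/\kappa_b\le\eps$, it follows that
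\begin{equation}\label{eq:gk}
g_j/\kappa_j\le2\eps,\qquad\sum_jg_j/\kappa_j\le8\eps.
\end{equation}
The errors $r_j=\|\phi_j-T_j\phi_{j-1}\|/\kappa_j\le g_j/\kappa_j+\|\Theta_j\|$, $j>b$, therefore have sum at most $9\eps$.

Let $y_j$ be the maximum of $\|\phi_j^\beta\|/\kappa_j$ over all $\beta$ with $n_\beta<n_\alpha$, or $0$ if there is no such $\beta$. By triangularity $y_j\le\frac34y_{j-1}+r_j$, and $y_b\le1$. Consequently
\begin{equation}\label{eq:var}
\sum_jy_j\le5,\qquad\sum_{j>b}\Big\|\frac{\phi_j^\beta}{\kappa_j}-\frac{\phi_{j-1}^\beta}{\kappa_{j-1}}\Big\|\le\sum_{j>b}(\eps y_{j-1}+r_j)\le\frac14\quad\text{if }n_\beta=n_\alpha.
\end{equation}
In particular
\begin{equation}\label{eq:pivot}
|\phi_j^\alpha e|\ge\kappa_j/4,\qquad\|\phi_j^\beta\|\le\tfrac54\kappa_j\quad\text{if }n_\beta\le n_\alpha.
\end{equation}

Suppose that only the second condition in \eqref{eq:stop} fails at the exit $b'$. Then $g_{b'}\le2\eps\kappa_{b'}\le\eps\sigma_{b'}$, so the next phase is active. By \eqref{eq:pivot} its pivot $\alpha'$ satisfies $n_{\alpha'}>n_\alpha$. We conclude:
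\begin{equation}\label{eq:count}
\parbox{0.85\linewidth}{among any $N$ successive active phases that have an exit, there is one for which the first condition in \eqref{eq:stop} fails at the exit.}
\end{equation}

\emph{Step 2: Elimination of the pivot.} Let $j$ range over one active phase. Put
\[
\lambda_j=\frac{\phi_j^\alpha}{\phi_j^\alpha e}\in U^*,\qquad z_j=\frac{\phi_je}{\phi_j^\alpha e}\in\C^I.
\]
By \eqref{eq:stop}, \eqref{eq:var} and \eqref{eq:pivot},
\begin{equation}\label{eq:lambda}
\lambda_je=1,\qquad\|\lambda_j\|\le8,\qquad|z_j|\le8,\qquad\sum_{j>b}\|\lambda_j-\lambda_{j-1}\|\lesssim1.
\end{equation}
Let $I'=I\setminus\{\alpha\}$ and identify $\C^{I'}$ with $\{x\in\C^I:x_\alpha=0\}$. Let $\pi\colon U\to U'=U/\C e$ be the quotient map. Define $Q_j\colon\C^I\to\C^{I'}$ and $\Pi_j\colon U'\to U$ by
\[
Q_jx=x-x_\alpha z_j,\qquad\Pi_j\pi u=u-(\lambda_ju)e.
\]
Both have norm at most $9$. The operator $\phi_j'=\phi_j\Pi_j\colon U'\to\C^{I'}$ satisfies $\phi_j'\pi=Q_j\phi_j$. Hence $\phi_j'=Q_j\phi_j\Pi_{j-1}$, and
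\[
\|\phi_j'-Q_j(T_j+\Theta_j)\phi_{j-1}'\|=\|Q_j(\phi_j-(T_j+\Theta_j)\phi_{j-1})\Pi_{j-1}\|\le81g_j.
\]
For $\beta,\beta'\in I'$ the corresponding entry of $Q_jT_j$ is $T_j^{\beta\beta'}-z_j^\beta T_j^{\alpha\beta'}$. The second term vanishes unless $n_{\beta'}<n_\alpha$. If $n_\beta\ge n_\alpha$, it is thus in a position allowed for a triangular matrix. If $n_\beta<n_\alpha$, it is $O(y_j)$, and we count it as part of the perturbation, which remains summable by \eqref{eq:var}. So the $\phi_j'$ and $g_j$ form a system on $U'$, indexed by the phase, with index set $I'$ and a controlled constant. The induction hypothesis provides maps $\Gamma_{l,j}'$.

\emph{Step 3: Definition of the maps.} If $l$ forms a trivial phase, put $\Gamma_{l,j}=0$ for all $j\ge l$. If $l$ lies in an active phase, put
\begin{align*}
\Gamma_{l,l}x&=\Pi_l\Gamma_{l,l}'Q_lx+\frac{x_\alpha}{\phi_l^\alpha e}\,e,\\
\Gamma_{l,j}x&=\Pi_j\Gamma_{l,j}'Q_lx+(\lambda_j\Gamma_{l,j-1}x)\,e&&\text{if $j>l$ lies in the same phase},\\
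\Gamma_{l,j}x&=(1-\tau_j)\Gamma_{l,j-1}x&&\text{if $j$ lies in a later phase}.
\end{align*}
Only terms of the system with index at most $j$ enter into $\Gamma_{l,j}$.

If $g_j=g_{j-1}$, then $\tau_j=0$. Within a phase we then also have $\Gamma_{l,j}'Q_l=\Gamma_{l,j-1}'Q_l=\pi\Gamma_{l,j-1}$. This gives (b). In a trivial phase (a) holds because $\sigma_l<g_l/\eps$. In an active phase it follows from the induction hypothesis, since
\[
\Gamma_{l,l}\phi_lu=\Pi_l\Gamma_{l,l}'\phi_l'\pi u+(\lambda_lu)e,\qquad\phi_l\Gamma_{l,l}\phi_l-\phi_l=(\phi_l'\Gamma_{l,l}'\phi_l'-\phi_l')\pi.
\]

\emph{Step 4: Proof of \textup{(c)}.} First let $l\le j$ lie in the same active phase. The operators $\frac19\pi u_l$ satisfy the assumption of (c) for the new system, and $\pi u_{l,j}=\Gamma_{l,j}'\phi_l'\pi u_l$. For $l<j$ we have $\lambda_ju_{l,j}=\lambda_ju_{l,j-1}$, and so $\phi_j(u_{l,j}-u_{l,j-1})=\phi_j'\pi(u_{l,j}-u_{l,j-1})$. The induction hypothesis thus yields
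\begin{equation}\label{eq:inphase}
\sum_{b\le l\le j}\|\pi u_{l,j}\|\lesssim1,\qquad\sum_{b\le l<j}\|\phi_j(u_{l,j}-u_{l,j-1})\|\lesssim g_j.
\end{equation}
It remains to control the coefficients $c_{l,j}=\lambda_ju_{l,j}$ of $e$. We have $c_{l,l}=\lambda_lu_l$, and for $l>b$
\[
\|c_{l,l}\|\le\gamma\|c_{l-1,l-1}\|+\|\lambda_l-\lambda_{l-1}\|+4g_l/\kappa_l.
\]
So $\sum_l\|c_{l,l}\|\lesssim1$ by \eqref{eq:gk} and \eqref{eq:lambda}. Since $\lambda_j-\lambda_{j-1}$ vanishes on $e$, we also have
\[
\|c_{l,j}-c_{l,j-1}\|=\|(\lambda_j-\lambda_{j-1})u_{l,j-1}\|\le\|\lambda_j-\lambda_{j-1}\|\,\|\pi u_{l,j-1}\|.
\]
Summing over $l$ and $j$, and using \eqref{eq:lambda} and \eqref{eq:inphase}, we find $\sum_{b\le l\le j}\|c_{l,j}\|\lesssim1$. Hence
\begin{equation}\label{eq:mass}
\sum_{b\le l\le j}\|u_{l,j}\|\lesssim1.
\end{equation}

Now fix any $j$ and consider an active phase with exit $b'\le j$. Suppose that exactly $n$ later active phases also have an exit that is at most $j$. By \eqref{eq:count} and the summability of $\|\Theta_i\|$ we have $\sum_{b'\le i\le j}\tau_i\ge\eps\lfloor n/N\rfloor-C$. By \eqref{eq:mass} and the damping in Step~3, this phase contributes $\lesssim\exp(-\eps n/N)$ to $\sum_l\|u_{l,j}\|$. Summation over $n$ proves the first estimate in (c).

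If $l$ and $j$ lie in different phases, then $u_{l,j}-u_{l,j-1}=-\tau_ju_{l,j-1}$. The second estimate in (c) therefore follows from the first, \eqref{eq:tau} and \eqref{eq:inphase}.
\end{proof}

We return to a closed ideal $V$ and a regular function $G$. Let $U(X)$ be the space of all $u\in V(X)$ such that $|u|_0\le cG$ for some $c$, let $\|u\|$ be the least such $c$, and put $U=U(\C)$. We identify $u\in U(X)$ with the operator $x^*\mapsto\langle u,x^*\rangle$ from $X^*$ to $U$, which has the same norm. Put
\[
I=\{\alpha:a\cdot\alpha<k\},\qquad n_\alpha=k-a\cdot\alpha,\qquad\gamma=2^{s-k},\qquad\phi_Ru=\big(2^{jn_\alpha}\partial^\alpha P_Ru(x_R)\big)_{\alpha\in I}.
\]
Then $|\phi_Ru|\eqsim|P_Ru|_j$ on $B_R$. If $R'\prec R$, re-expansion of a polynomial from $x_{R'}$ to $x_R$ is described, in these normalized coordinates, by a triangular matrix $T_{R,R'}$ of norm $\lesssim1$. By Lemma~\ref{lem:pointwise}(i),
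\begin{equation}\label{eq:transition}
|\phi_Ru-T_{R,R'}\phi_{R'}u|\lesssim g_R\|u\|,\qquad u\in U(X).
\end{equation}

A \emph{chain} of length $J$ is a sequence $\bR=(R_0,\ldots,R_J)$ with $R_j\in\cD_j$ and $R_0\prec\dots\prec R_J$. By \eqref{eq:transition} each chain defines a system $(\phi_{R_j},T_{R_j,R_{j-1}},0,g_{R_j})_j$ on $U$. We extend the resulting maps $\Gamma_{l,j}$ to maps $X^I\to U\otimes X\subset U(X)$.

\begin{lemma}\label{lem:glue}
Let $u_R\in U(X)$, $R\in\cD$, satisfy $\|u_R\|\le1$ and $|\phi_R(u_R-\gamma u_{R'})|\le C_1g_R$ whenever $R'\prec R$. Then there are $q_R\in\cP\otimes X$ and $v_R\in V(X)$ with $\supp v_R\subset\supp\chi_R$ such that
\[
|q_R-P_Ru_R|_j\le C_2g_R\ \text{ on }B_R,\qquad\sum_{R\in\cD}|\chi_Rq_R-v_R|_j\lesssim_{C_1}G.
\]
The constant $C_2\ge1$ does not depend on $C_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: The polynomials.} Apply Lemma~\ref{lem:selection} along each chain to the sequence $(u_{R_l})_l$. Finitely many chains end at a given $R\in\cD_l$, and each of them produces an element $u_{l,l}$. Let $\hat u_R$ be one of least norm among these, and put $m_R=\|\hat u_R\|$ and $q_R=P_R\hat u_R$. By (a) we have $m_R\lesssim1$ and $|\phi_R(\hat u_R-u_R)|\lesssim g_R$, with constants independent of $C_1$. This proves the first assertion. From here on, constants may depend on $C_1$.

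Fix a chain and an interval of indices on which $g_{R_l}$ is constant, with last element $j$. On this interval $m_{R_l}\le\|u_{l,l}\|=\|u_{l,j}\|$ by (b). So these $m_{R_l}$ have a bounded sum by (c). As the $g_{R_l}$ are nondecreasing powers of $2$, we obtain
\begin{equation}\label{eq:chain}
\sum_{j\le J}\mu_j(\bR)g_{R_j}\lesssim g_{R_J},\qquad\text{where }\ \mu_j(\bR)=
\begin{cases}
m_{R_j}+1&\text{if $j\ge1$ and }g_{R_j}>g_{R_{j-1}},\\
m_{R_j}&\text{otherwise}.
\end{cases}
\end{equation}

Let $\mu_j(x)\lesssim1$ be the maximum of $\mu_j(\bR)$ over the chains of length $j$ with $x\in4R_0\cap\dots\cap4R_j$. The number $\mu_j(\bR)$ depends only on $R_{j-1}$ and $R_j$, and every sequence of boxes $R_j\in\cD_j$ with $x\in4R_j$ is a chain. Hence the maxima for all even $j\le J$ are attained on a single chain, and likewise those for all odd $j\le J$. So \eqref{eq:chain} gives $\sum_j\mu_jG_j\lesssim G$. With \eqref{eq:Gtilde} we conclude that
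\begin{equation}\label{eq:mu}
\sum_j\mu_j\widetilde G_j\lesssim G.
\end{equation}

\emph{Step 2: The increments.} By Step~1 and \eqref{eq:transition}, $|\phi_R(\hat u_R-\gamma\hat u_{R'})|\lesssim g_R$ whenever $R'\prec R$. We may thus apply Lemma~\ref{lem:selection} along each chain to $(\hat u_{R_l})_l$. Denote the resulting elements by $\hat u_{l,j}$. They depend only on $R_0,\ldots,R_j$, a dependence that we suppress. Put
\[
\delta_{l,l}=\hat u_{l,l}-q_{R_l},\qquad\delta_{l,j}=\hat u_{l,j}-\hat u_{l,j-1}\quad(l<j).
\]
By (a), $\|\hat u_{j,j}\|\lesssim m_{R_j}$ and $|\phi_{R_j}(\hat u_{j,j}-\hat u_{R_j})|\lesssim m_{R_j}g_{R_j}$. So Lemma~\ref{lem:pointwise}(i) gives $|\delta_{j,j}|_j^\circ\lesssim m_{R_j}\widetilde G_j$ on $B_{R_j}$. By the same lemma and (c), we have there
\[
\sum_{l<j}|\delta_{l,j}|_j^\circ\lesssim\sum_{l<j}\big(|\phi_{R_j}\delta_{l,j}|+\|\delta_{l,j}\|\widetilde G_j\big)\lesssim\widetilde G_j.
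\]
By (b), these last increments vanish unless $g_{R_j}>g_{R_{j-1}}$. Thus
\begin{equation}\label{eq:increments}
\sum_{l\le j}|\delta_{l,j}|_j^\circ\lesssim\mu_j\widetilde G_j\qquad\text{on }4R_0\cap\dots\cap4R_j.
\end{equation}

\emph{Step 3: Gluing.} Let $\mathcal C_j$ be the set of chains of length $j$, and put $\chi_\bR=\chi_{R_0}\cdots\chi_{R_j}$ for $\bR\in\mathcal C_j$. Each $\chi_\bR$ is the sum of the corresponding functions for the extensions of $\bR$ by one box. Moreover,
\begin{equation}\label{eq:chi}
\sum_{\bR\in\mathcal C_j}\chi_\bR=1,\qquad\sum_{\bR\in\mathcal C_j}|\partial^\beta\chi_\bR|\lesssim2^{ja\cdot\beta}\quad(a\cdot\beta\le k),
\end{equation}
uniformly in $j$. To see the second estimate, let each of the $|\beta|\le k$ derivatives fall on one of the factors, and sum over all boxes. The undifferentiated factors sum to $1$. What remains is $\lesssim\prod_{\nu=1}^d(\sum_{i\le j}2^{ia_\nu})^{\beta_\nu}\lesssim2^{ja\cdot\beta}$.

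For $R\in\cD_l$ and $J\ge l$ define the finite sum
\[
v_R^J=\sum_{\bR\in\mathcal C_J,\ R_l=R}\chi_\bR\,\hat u_{l,J}\in V(X).
\]
It is supported in $\supp\chi_R$. By telescoping,
\[
v_R^J-\chi_Rq_R=\sum_{j=l}^J\ \sum_{\bR\in\mathcal C_j,\ R_l=R}\chi_\bR\,\delta_{l,j}.
\]
Apply $2^{l(k-a\cdot\alpha)}\partial^\alpha$ with $a\cdot\alpha\le k$ and use the Leibniz rule. Consider first the terms in which $\delta_{l,j}$ receives a derivative of order $k$. In these $\chi_\bR$ is not differentiated and $\partial^\alpha q_R=0$, so they add up again to $\sum_{\bR\in\mathcal C_J,\,R_l=R}\chi_\bR\partial^\alpha\hat u_{l,J}$. Since $l\le j$, every other term is $\lesssim2^{-ja\cdot\beta}|\partial^\beta\chi_\bR|\,|\delta_{l,j}|_j^\circ$ for some $\beta\le\alpha$. We sum over $R$ and $l$, and use (c), \eqref{eq:mu}, \eqref{eq:increments} and \eqref{eq:chi}:
\begin{equation}\label{eq:glued}
\sum_{l\le J}\sum_{R\in\cD_l}|v_R^J-\chi_Rq_R|_l\lesssim\sum_{\bR\in\mathcal C_J}\chi_\bR\sum_{l\le J}\|\hat u_{l,J}\|\,G+\sum_{j\le J}\mu_j\widetilde G_j\lesssim G.
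\end{equation}

By \eqref{eq:mu}, for almost every $x$ we have $\mu_J(x)<1$ for all large $J$. For such $J>l$ the function $v_R^J-v_R^{J-1}$ vanishes near $x$. So the derivatives of $v_R^J$ of order at most $k$ converge almost everywhere as $J\to\infty$. By \eqref{eq:glued} and dominated convergence, $v_R^J$ converges in $W(X)$ to some $v_R\in V(X)$. Fatou's lemma in \eqref{eq:glued} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Call $R$ outer if the norm of $\phi_R\colon U\to\C^I$ is at most $Lg_R$, and inner otherwise. The constant $L$ is chosen below.

(a) By Lemma~\ref{lem:pointwise}(i), we have $2^{jk}|u|\lesssim G+|\phi_Ru|\le(1+L)G$ on $B_R$.

(b) Let $C_2$ be as in Lemma~\ref{lem:glue}. Call $R$ \emph{good} if there is $e_R\in U$ with
\[
\|e_R\|\le1,\qquad|2^{jk}P_Re_R-4C_2g_R|\le2C_2g_R\ \text{ on }4R.
\]
We first show that there are few inner boxes that are not good.

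Let $R\in\cD_j$ be inner. Choose $e\in U$ with $\|e\|\le1$ and $t:=|\phi_Re|>Lg_R$. Put $q=P_Re$ and $\Lambda_R=\Lambda(R,q)$. For almost every $x\in\Lambda_R$ the following argument applies. We have $2^{jk}|q(x)|\gtrsim t$, and every dyadic box $Q\ni x$ satisfies $g_Q\le G(x)\lesssim g_R$. Let $x\in Q\in\cD_i$ with $i\ge j+m$. Summing the last estimate of Lemma~\ref{lem:pointwise}(i) over the dyadic boxes between $Q$ and $R$ gives $2^{jk}|P_Qe-q|\lesssim g_R$ on $4Q$. Therefore
\[
2^{jk}|P_Qe-q(x)|\lesssim(L^{-1}+2^{-m})t\qquad\text{on }4Q.
\]
If $L$ and $m$ are fixed large enough, then $|P_Qe-q(x)|\le\frac12|q(x)|$ on $4Q$, and $4C_2g_Q\le2^{ik}|q(x)|$. So $Q$ is good, with $e_Q=4C_2g_Q2^{-ik}q(x)^{-1}e$.

Consequently, if $\mathcal B$ is the set of inner boxes that are not good, then $\sum_{R\in\mathcal B}\one_{\Lambda_R}\le m$. For $R\in\mathcal B$ we take the corrector $0$. By \eqref{eq:Lambda} we have $|\chi_RF_R|_j\lesssim\one_{4R}\fint_{B_R}G\one_{\Lambda_R}$. Hence \eqref{eq:avg} gives $\|\sum_{R\in\mathcal B}|\chi_RF_R|_j\|_E\lesssim\|G\|_E$.

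Next put $u_R=e_R$ if $R$ is good, and $u_R=0$ otherwise. Then $|\phi_Ru_R|\lesssim g_R$ for all $R$, so by \eqref{eq:transition} the scalar case of Lemma~\ref{lem:glue} applies. Let $q_R$ and $v_R$ be as in that lemma. For good $R$ we have $2^{jk}|q_R|\ge C_2g_R$ and $|q_R|_j\lesssim g_R$ on $4R$. If $R$ is also inner, $F_R/q_R$ is therefore adapted on $4R$. Thus $(F_R/q_R)v_R\in V(X)$ and
\[
|\chi_RF_R-(F_R/q_R)v_R|_j\lesssim|\chi_Rq_R-v_R|_j.
\]
The sum of the right-hand sides is $\lesssim G$, which proves (b).

(c) Let $f_j$ be approximants for $f$ and put $u_R=2^{j(s-k)}f_j$. Then $\|u_R\|\le1$. For $R'\prec R$ we have
\[
|u_R-\gamma u_{R'}|=2^{j(s-k)}|f_j-f_{j-1}|\lesssim2^{-jk}G,
\]
and so $|\phi_R(u_R-\gamma u_{R'})|\lesssim g_R$ by \eqref{eq:PR}. Lemma~\ref{lem:glue} yields a correctable family $(q_R)$. By Lemma~\ref{lem:pointwise}(ii) it satisfies $|2^{j(s-k)}P_Rf-q_R|_j\lesssim g_R$ on $4R$. On the inner boxes this difference is correctable by (b), and the proof is complete.
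\end{proof}

\end{document}
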